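\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{An exact form of the purity theorem for break points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an affine scheme of characteristic $p$. The Newton polygons of an
$F$-crystal over $S$ go up under specialization, and the locus where they have
a given break point is affine. We show that, up to multiplicity, these two
properties characterize the families of Newton polygons of $F$-crystals over
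the perfection of $S$, and also those of formal $p$-divisible groups over $S$
itself. For $F$-crystals over $S$ the same holds up to a constant summand. As a
consequence, Newton stratifications are exactly the affine stratifications, and
the boundary of a Newton stratum need not be locally defined by one equation.
\end{abstract}

\subjclass[2020]{Primary 14F30; Secondary 14L05, 14G17}
\keywords{$F$-crystal, Newton polygon, purity, $p$-divisible group}

\maketitle

\section{Introduction}

By the purity theorem of de Jong and Oort \cite[Theorem 4.1]{dJO}, the Newton
polygon of an $F$-crystal over a noetherian scheme, if it jumps at all, jumps
in codimension one. Yang \cite[Theorem 1.1]{Yang} proved the same for each
break point separately. Vasiu \cite{Vasiu} showed that Newton strata are affine
over the base. Li and Vasiu \cite[Theorem 1]{LV} obtained the common
refinement: over a locally noetherian base, the locus where a given point is a
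break point is affine over the base. Versions for reductive groups are due to
Viehmann \cite{Viehmann} and Hamacher \cite{Hamacher}. On the other hand,
Nicole, Vasiu and Wedhorn \cite[Section 7]{NVW} found a $p$-rank stratum which
is not locally a principal open subset of its closure. This excludes one
natural strengthening, but leaves open whether the break point loci satisfy
other conditions, singly or together. In this paper we turn the purity theorem
into a necessary and sufficient condition.

Let $S$ be an affine scheme of characteristic $p$, not necessarily noetherian
or reduced, and let $S^{pf}$ be its perfection. A \emph{polygon function} $\nu$
on $S$ assigns to each $s\in S$ a Newton polygon $\nu_s$, with nonnegative
slopes and integral break points, from $(0,0)$ to a fixed point
$(h,c)\in\Z^2$. We call $\nu$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(S)] For every polygon $\xi$, the set of $s$ such that $\nu_s$ lies on or
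above $\xi$ is the zero set of a finitely generated ideal.
\item[(P)] For every point $P$, the reduced locally closed subscheme
$$T_P=\{s\in S\mid P\text{ is a break point of }\nu_s\}$$
is affine.
\end{itemize}
We write $\xi\oplus\xi'$ for the polygon whose slopes are those of $\xi$
together with those of $\xi'$, and $N\xi$ for the sum of $N$ copies of $\xi$.
Our main result reads as follows.

\begin{thm}\label{main}
For a polygon function $\nu$ on an affine scheme $S$ of characteristic $p$, the
following are equivalent.
\begin{itemize}
\item[(a)] $\nu$ is admissible.
\item[(b)] There are $N\geq1$ and an $F$-crystal $\E$ over $S^{pf}$ with
$NP(\E)_s=N\nu_s$ for all $s$.
\item[(c)] There are $N\geq1$, a polygon $\xi_0$ and an $F$-crystal $\E$ over
$S$ with $NP(\E)_s=N\nu_s\oplus\xi_0$ for all $s$.
\end{itemize}
If the slopes of all the $\nu_s$ lie in $(0,1]$, or if they all lie in $[0,1)$,
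these conditions are also equivalent to
\begin{itemize}
\item[(d)] There are $N\geq1$ and a $p$-divisible group $\mathcal G$ over $S$
with $NP(\mathcal G)_s=N\nu_s$ for all $s$.
\end{itemize}
\end{thm}

The necessity of (a) contains Yang's theorem, since the punctured spectrum of a
noetherian local ring of dimension at least $2$ is not affine. For noetherian
$S$ it is the theorem of Li and Vasiu combined with Grothendieck's
specialization theorem. What is new is the sufficiency of (a). It has the
following consequence.

\begin{cor}\label{strata}
A finite partition of $S$ is the Newton stratification of an $F$-crystal if and
only if its parts can be numbered $S_1,\dots,S_m$ so that each
$S_1\cup\dots\cup S_i$ is the zero set of a finitely generated ideal and each
$S_i$ is affine. In that case it is the Newton stratification of a
$p$-divisible group.
\end{cor}

Here is an example. Let $S$ be the cone $xy=zw$ over $\overline{\mathbb F}_p$,
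let $Z\subset S$ be the cone over a twisted cubic on the quadric surface, and
let $U=S\setminus Z$. The cubic has bidegree $(1,2)$. It is ample, so $U$ is
affine. The class of $Z$ has infinite order in the class group $\Z^2/\Z(1,1)$
of the local ring at the vertex, hence in that of its completion. Also $Z$ is
normal, hence analytically irreducible. So $Z$ is not the zero set of one
function, even in the completion. By Corollary~\ref{strata}, some $p$-divisible
group over $S$ has exactly the two Newton strata $U$ and $Z$. Thus local Hasse
invariants fail to exist for entire Newton strata, and not only for $p$-rank
strata.

The qualifications in Theorem~\ref{main} are needed. On the same cone, take the
slopes $(0,\frac12,\frac12)$ on $U$ and $(\frac13,\frac13,\frac13)$ on $Z$.
Then (d) fails with $N=1$: the formal group of $\mathcal G$ would have
dimension one, and $Z$ would locally be the zero set of the coefficient of
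$X^{p^2}$ in $[p](X)$. With the slopes $(0,1)$ on $U$ and $(\frac12,\frac12)$
on $Z$, (d) fails for every $N$, because the nonordinary locus is defined by
the Hasse invariant. Finally, on the affine line take the slopes $(1,1)$ at the
origin and $(0,2)$ elsewhere. Then $\xi_0$ cannot be omitted from (c), since
consecutive generic slopes of an indecomposable $F$-isocrystal on a smooth
variety differ by at most $1$ \cite[Theorem 1.1.5]{DK}. We do not determine all
the cases in which $\xi_0$ can be omitted, and we do not know whether one can
take $N=1$ in (c).

The plan of the paper is the following. Section 2 collects results on Newton
polygons and proves the necessity of (P) over any base. In Section 3 we compute
the Newton polygon of an isocrystal presented by a matrix of Laurent
polynomials in $F$. Section 4 contains the key construction
(Proposition~\ref{key}). An affine open subscheme need not be the locus where a
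function is invertible, but it is the locus where such a matrix is invertible,
and this matrix can be adapted to finitely many slopes at once. In Section 5 we
prove Theorem~\ref{main}. We attach a coefficient to each possible break point,
as in the deformations of Traverso \cite{Traverso} and Oort \cite{Oort}, but
the coefficients are now the matrices of Section 4.

\section{Results on Newton Polygons}

\subsection{Conventions.} An $F$-crystal is a crystal of finite locally free
modules together with an isogeny $F$ from its Frobenius pullback to itself. The
end point of its Newton polygon is locally constant, and we always assume it
constant. Over a perfect ring $R$, an $F$-crystal is a finite projective
$W(R)$-module with a $\sigma$-linear endomorphism that becomes bijective after
inverting $p$; see \cite{Katz}. The Newton polygon of a $p$-divisible group is
that of its contravariant Dieudonn\'e crystal. We use Chevalley's theorem in
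the following form: the target of an integral surjective morphism with affine
source is affine \cite[Tag 05YU]{Stacks}. In particular, (S) and (P) do not
change when $S$ is replaced by $S^{pf}$.

\subsection{}\label{legendre}
For a polygon $\xi$ with slopes $\lambda_1,\dots,\lambda_h$ and for
$t\in\mathbb R$, put
$$w_\xi(t)=\sum_i\min(\lambda_i-t,0)=\min_{(a,b)\in\xi}(b-ta).$$
This concave function determines $\xi$ and is additive for $\oplus$. For
polygons with the same end point, $\xi'$ lies on or above $\xi$ if and only if
$w_{\xi'}\geq w_\xi$.

Let $\nu$ be a polygon function satisfying (S), and write $w_s=w_{\nu_s}$. A
\emph{vertex} of a polygon is a break point or one of the two end points. Let
$\mathcal B$ be the finite set of all vertices of all the $\nu_s$. For an end
point $P$ put $T_P=S$. For any other $P\in\mathcal B$, let $Z'_P$ be the set of
$s$ such that $P$ lies strictly below $\nu_s$, and let $Z_P=T_P\cup Z'_P$. Both
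conditions persist when the polygon goes up, so $Z'_P$ and $Z_P$ are zero sets
of finitely generated ideals. Call $t$ \emph{generic} if $(a,b)\mapsto b-ta$ is
injective on $\mathcal B$. The nongeneric $t$ form a finite set of rational
numbers, which contains all slopes of the $\nu_s$.

\begin{lem}\label{level}
Assume (S). If (P) holds, the level sets of $s\mapsto w_s(t)$ are affine for
every generic $t$. Conversely, if they are affine for every irrational $t$,
then (P) holds.
\end{lem}

\begin{proof}
For generic $t$, the minimum $w_s(t)$ is attained at a unique vertex $P=(a,b)$
of $\nu_s$, and its value determines $P$. So the level sets are the closed
subsets $T_{P,t}=\{s\in T_P\mid w_s(t)\geq b-ta\}$ of the $T_P$. This gives the
first assertion. Each $T_P$ is a finite union of sets $T_{P,t}$ with $t$
irrational, so the second follows from Chevalley's theorem.
\end{proof}

The next proposition is \cite[Theorem 1]{LV} without the noetherian hypothesis.
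As in \cite{Vasiu,LV}, the idea is to compare $T_P$ with an affine scheme of
homomorphisms.

\begin{prop}\label{necessary}
The Newton polygons of an $F$-crystal over a perfect ring $R$ form an
admissible polygon function.
\end{prop}

\begin{proof}
Condition (S) is \cite[2.3.1, 2.3.2]{Katz}. Fix a break point $P=(a,b)$. We may
assume that $\Spec R=Z_P$. Since affineness of the open immersion $T_P\to Z_P$
is local on $Z_P$, we may also assume that the crystal is free. Let $M$ be its
$a$th exterior power, of rank $r$, and let $\Phi=p^{-b}F$. Over $T_P$, one
slope of $\Phi$ is $0$ and the others are positive. Over $Z'_P$ all slopes are
positive. Put $C=(r-1)b$. By the basic slope estimate \cite[1.4.3]{Katz}, at
every point we have $\Phi^jM\subset p^{-C}M$ for all $j\geq0$.

For a perfect $R$-algebra $R'$, consider the endomorphisms $\pi$ of
$M_{R'}[1/p]$ with
$$\pi^2=\pi,\quad \operatorname{tr}\pi=1,\quad \pi\Phi=\Phi\pi,\quad
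\Phi^{-j}\pi M_{R'}\subset p^{-C}M_{R'}\ \text{ for all }j\geq0.$$
These are closed conditions on the Witt coordinates of the entries of $p^C\pi$,
so they define a perfect affine $R$-scheme $\widetilde T$. Over a field, the
image of such a $\pi$ has rank $1$ and slope $\leq0$. So the point lies in
$T_P$, and $\pi$ is the projector onto the part of slope $0$.

Conversely, let $V$ be a perfect valuation ring, possibly a field, with
fraction field $k$, and let $\Spec V\to T_P$ be a morphism. The lattice
$L=\sum_{j\geq0}\Phi^jM_k$ is stable under $\Phi$, and
$M_k\subset L\subset p^{-C}M_k$. We claim that $L$ has a basis which is a basis
of $M_V[1/p]$. Indeed, $L$ is reached from $M_k$ by steps
$L'\subset L'+W(k)p^{-1}x$ with $x\in L'\setminus pL'$. Suppose $L'$ has such a
basis. Only the line spanned by $x$ in $L'/pL'$ matters, so we may assume that
the coordinates of $x$ lie in $W(V)$ and that one of them is $1$. Replacing the
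corresponding basis vector by $p^{-1}x$ proves the claim.

In this basis $\Phi$ has entries in $W(k)\cap W(V)[1/p]=W(V)$. We obtain an
$F$-crystal $(L_V,\Phi)$ over $V$ for which $(1,0)$ is everywhere a Newton
break point lying on the Hodge polygon. By \cite[Theorem 2.4.2]{Katz}, since
$V$ is perfect, $L_V$ is the direct sum of a unit root crystal of rank $1$ and
a crystal with positive slopes. The projector onto the first summand is a point
of $\widetilde T(V)$: the last condition can be checked over $k$, where
$\Phi^{-j}\pi M_k\subset\Phi^{-j}\pi L=\pi L\subset p^{-C}M_k$.

Hence the affine morphism $\widetilde T\to T_P$ is surjective and, by the
valuative criterion, universally closed. It is therefore integral
\cite[Tag 01WM]{Stacks}, and $T_P$ is affine by Chevalley's theorem.
\end{proof}

\section{Facts about Twisted Laurent Polynomials}

\subsection{} For a perfect ring $R$, let $\D(R)=W(R)[1/p][F,F^{-1}]$, where
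$Fa=\sigma(a)F$. We let $\sigma$ act on $\D(R)$ through the coefficients. Let
$v$ be the $p$-adic order on $W(R)[1/p]$. For $t\in\mathbb R$ put
$$v_t\Big(\sum_i a_iF^i\Big)=\min_i\big(v(a_i)+ti\big).$$
For a matrix, $v_t$ is the minimum over the entries. We have
$v_t(xy)\geq v_t(x)+v_t(y)$, so the elements with $v_t\geq0$ form a subring
$\D_t(R)$. For $s\in\Spec R$, let $x(s)$ be the image of $x$ over an algebraic
closure of the residue field. Since $R$ is reduced, $v_t(x)=\min_sv_t(x(s))$.

\begin{lem}\label{glue}
Let $Z_1,\dots,Z_m$ be closed in $\Spec R$, and let $x_i\in\D(R)$ satisfy
$x_i(s)=x_j(s)$ for $s\in Z_i\cap Z_j$. Then there is $x\in\D(R)$ with
$x(s)=x_i(s)$ for all $i$ and all $s\in Z_i$.
\end{lem}

\begin{proof}
By induction we may take $m=2$. Working with one Witt coordinate of one
coefficient at a time, we may replace $\D(R)$ by $R$. Let $J_i$ be the radical
ideal of $Z_i$. The ideal $J_1+J_2$ is stable under $p$th roots, hence radical.
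So $x_1-x_2\in J_1+J_2$, which gives $x$.
\end{proof}

\subsection{} Let $k$ be an algebraically closed field. The ring $\D(k)$ is
left and right Euclidean. Each $v_t$ is a valuation on it and extends to its
skew field of fractions $\mathcal K$. For $x\in\mathcal K^*$, the function
$t\mapsto v_t(x)$ is continuous. Composing the Dieudonn\'e determinant with
$v_t$ gives a homomorphism
$$\delta_t:\GL_\rho(\mathcal K)\to\mathbb R.$$
On a triangular matrix it is the sum of the valuations of the diagonal entries.
Let $\Gamma_t$ be the group of $\Theta\in\GL_\rho(\mathcal K)$ with
$v_t(\Theta)\geq0$ and $v_t(\Theta^{-1})\geq0$. This is the general linear
group of a local ring. So it contains $1+E$ whenever $v_t(E)>0$, and it is
generated by its elementary and diagonal matrices. In particular $\delta_t$
vanishes on $\Gamma_t$.

\begin{lem}\label{onesided}
Let $E\in M_\rho(\D_\lambda(k))$ involve only negative powers of $F$. Then
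$1+E\in\Gamma_\lambda$.
\end{lem}

\begin{proof}
For $t<\lambda$ we have $v_t(E)>0$. So $1+E$ is invertible over $\mathcal K$
and $v_t((1+E)^{-1})\geq0$. Now let $t$ tend to $\lambda$.
\end{proof}

\subsection{}\label{module}
Consider a matrix of the form
\begin{equation}\label{shape}
\Theta=1+\sum_{0<i<H}C_iF^{-i}+p^{c'}F^{-H},\qquad C_i\in M_\rho(W(R)[1/p]),
\end{equation}
and the left module $M(\Theta)=\D(R)^\rho/\D(R)^\rho\Theta$. If $e$ is the
column of its standard generators, the defining relation is $\Theta e=0$. The
extreme coefficients of $\Theta$ are invertible, so $M(\Theta)$ is free over
$W(R)[1/p]$ on the entries of $e,Fe,\dots,F^{H-1}e$. It is an isocrystal of
rank $\rho H$, and its formation commutes with base change.

\begin{prop}\label{det}
If $R=k$ and $\xi$ is the Newton polygon of $M(\Theta)$, then
$\delta_t(\Theta)=w_\xi(t)$ for all $t$.
\end{prop}

\begin{proof}
Elementary row operations over $\D(k)$ make $\Theta$ triangular. The diagonal
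entries $\theta_j$ are nonzero, because $M(\Theta)$ has finite dimension, and
$M(\Theta)$ is a successive extension of the modules $\D(k)/\D(k)\theta_j$. Up
to a unit $aF^i$ on the left, each $\theta_j$ has the form
$1+a_1F^{-1}+\dots+a_mF^{-m}$ with $a_m\neq0$. The Newton polygon of the
corresponding cyclic module is the lower convex hull of $(0,0)$ and the points
$(i,v(a_i))$; see \cite[Chapter II]{Manin} or \cite[Chapter 14]{Kedlaya}. So
its function $w$ differs from $v_t(\theta_j)$ by an affine linear function of
$t$. Summing over $j$, we see that $\delta_t(\Theta)-w_\xi(t)$ is affine
linear. For $t\ll0$ we have $\Theta\in\Gamma_t$ and $w_\xi(t)=0$, so the
difference is zero.
\end{proof}

\section{Matrices Associated to Affine Open Subschemes}

\subsection{} In this section $R$ is a perfect ring, $I$ is the radical of an
ideal $(f_1,\dots,f_q)$, and we assume that $U=\Spec R\setminus V(I)$ is
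affine, say $U=\Spec B$. Fix $d\geq1$, a finite set
$\Lambda\subset\frac1d\Z_{\geq0}$ and an integer $r>2q$, and put $\rho=4r$. For
$\lambda\in\Lambda$ and $n\in d\Z$ write
$$\tau_\lambda^n=p^{-\lambda n}F^n,\qquad
D_\lambda=\diag(p^{\lambda n}1_{2r},\,p^{-\lambda n}1_{2r}).$$
Note that $\tau_\lambda^n$ is a unit of $\D_\lambda(R)$.

\begin{prop}\label{key}
For every sufficiently large $n\in d\Z$ there are $G\in M_\rho(\D(R))$ and
$X_\lambda,Y_\lambda\in M_\rho(\D_\lambda(R))$, for $\lambda\in\Lambda$, such
that
\begin{itemize}
\item[(i)] $G$, $X_\lambda$ and $Y_\lambda$ vanish at every point outside $U$;
\item[(ii)] $X_\lambda$ and $Y_\lambda$ are invertible over $\D_\lambda(B)$;
\item[(iii)] $v_\lambda(G-X_\lambda D_\lambda Y_\lambda)>\lambda n$.
\end{itemize}
\end{prop}

The point is that $G$ does not depend on $\lambda$. We need two lemmas. Since
$R$ is reduced, $I$ injects into $B$, and we regard it as a subset of $B$. It
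is stable under products and $p$th roots.

\begin{lem}\label{toeplitz}
There is a matrix $(A'\,|\,A)\in\GL_{2r}(B)$ such that $A$ has $r$ columns and
entries in $I$.
\end{lem}

\begin{proof}
As $U$ is affine, $\sum f_ig_i=1$ for some $g_i\in B$. The subring $B_0$
generated by the $f_i$ and $g_i$ is noetherian of dimension at most $2q$. Let
$A$ be the matrix of multiplication by $f_1+f_2z+\dots+f_qz^{q-1}$, from
polynomials in $z$ of degree $<r$ to those of degree $<2r$. It is injective
over every residue field of $B_0$, so its cokernel over $B_0$ is stably free of
rank $r>\dim B_0$. Such a module is free, by Bass's cancellation theorem
\cite{Bass}. Lifting a basis gives $A'$.
\end{proof}

Let $[\,\cdot\,]$ denote the Teichm\"uller lift. Call a matrix over $\D(B)$
\emph{small} if its entries are $\Z[1/p]$-linear combinations of elements
$[f]F^i$ with $f\in I$. Smallness is preserved by multiplication by powers of
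$F$ on either side. The kernel of $\D(R)\to\D(R/I)$ injects into $\D(B)$, and
this injection preserves every $v_t$. So a small matrix can be regarded as a
matrix over $\D(R)$ that vanishes outside $U$.

\begin{lem}\label{small}
Fix a small matrix $x$, a finite set $\Sigma\subset B$ and $m\geq0$. There is a
constant $C$ with the following property. Let $L\geq1$, and let $y$ be a matrix
whose entries are $\Z[1/p]$-linear combinations of elements $[b]F^{i}$, where
$|i|\leq m$ and $b$ is a product of at most $L$ elements of $\Sigma$. If
$p^j\geq CL$, then $\sigma^j(x)y$ and $y\sigma^j(x)$ are small whenever they
are defined.
\end{lem}

\begin{proof}
For $f\in I$ and $b\in B$, write $b=a/f^l$ on $\Spec R[1/f]$ with $a\in R$.
Then $f^{l+1}b=fa\in I$, as $B$ is reduced. So there is $C_0\geq1$ with
$f^{C_0}\Sigma\subset I$ for each of the finitely many $f$ occurring in $x$.
Hence $f^lb\in I$ if $l\geq C_0L$ and $b$ is a product of at most $L$ elements
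of $\Sigma$. The lemma now follows from
$$[f^{p^j}]F^{i'}[b]F^i=\big[(f^{p^{j-i'}}b)^{p^{i'}}\big]F^{i+i'},\qquad
[b]F^i[f^{p^j}]F^{i'}=[bf^{p^{j+i}}]F^{i+i'},$$
since $i$ and $i'$ are bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $\alpha,\alpha'$ be the entrywise Teichm\"uller lifts of $A,A'$. The
matrices
$$\kappa_1=(\alpha'\,|\,\alpha),\qquad
\kappa_2=\begin{pmatrix}\alpha^T\\ \alpha'^T\end{pmatrix}$$
are invertible modulo $p$, so they lie in $\GL_{2r}(W(B))$. Put
$\beta=\alpha\oplus\alpha$ and $\beta'=\alpha'\oplus\alpha'$. These are
$4r\times2r$ matrices, $(\beta'\,|\,\beta)$ is invertible over $W(B)$, and
$\alpha$ and $\beta$ are small. Define
$$G=\beta'F^n\beta^T+\beta F^{-n}\beta'^T
=\beta'\sigma^n(\beta^T)F^n+F^{-n}\sigma^n(\beta)\beta'^T.$$
By Lemma~\ref{small}, $G$ is small for large $n$.

Now fix $\lambda$ and write $\tau=\tau_\lambda$. For the same reason we can fix
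$m\in d\Z_{>0}$ such that
$$u_0=\kappa_1\diag(\tau^m1_r,\tau^{-m}1_r)\kappa_2
=\alpha'\tau^m\alpha^T+\alpha\tau^{-m}\alpha'^T$$
is small. Next fix $j$ so large that, with $u=\sigma^j(u_0)$, both $\beta'u$
and $u\beta'^T$ are small. We have $u\in\GL_{2r}(\D_\lambda(B))$, and $u$ does
not depend on $n$.

We approximate $u^{-1}$ by finite sums of Teichm\"uller lifts. Let $\gamma_i$
be the entrywise Teichm\"uller lift of the inverse of $\kappa_i$ modulo $p$.
For $\ell\geq1$ put
$$\gamma_{i,\ell}=\gamma_i\sum_{0\leq l<\ell}(1-\kappa_i\gamma_i)^l,\qquad
u_\ell=\sigma^j\big(\gamma_{2,\ell}\diag(\tau^{-m}1_r,\tau^m1_r)
\gamma_{1,\ell}\big).$$
Then $\gamma_{i,\ell}\equiv\kappa_i^{-1}$ modulo $p^\ell$. Hence
$u_\ell\in\GL_{2r}(\D_\lambda(B))$ and $v_\lambda(u_\ell-u^{-1})\geq\ell$.
Moreover $u_\ell$ satisfies the hypothesis on $y$ in Lemma~\ref{small}, with
$L=4\ell$ and a set $\Sigma$ independent of $\ell$.

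Take $\ell=2\lambda n+1$ and define
$$X_\lambda=\big(\beta'u\,\big|\,\beta\tau^{-n}u_\ell\big),\qquad
Y_\lambda=\begin{pmatrix}u_\ell\tau^n\beta^T\\ u\beta'^T\end{pmatrix}.$$
We have $\beta\tau^{-n}u_\ell=\tau^{-n}\sigma^n(\beta)u_\ell$ and
$u_\ell\tau^n\beta^T=u_\ell\sigma^n(\beta^T)\tau^n$. Since $\ell$ grows only
linearly with $n$, Lemma~\ref{small} shows that these are small for large $n$.
This proves (i). Each of $X_\lambda,Y_\lambda$ is the product of an invertible
matrix over $W(B)$ and an invertible block diagonal matrix over
$\D_\lambda(B)$, which proves (ii). Finally,
$$G-X_\lambda D_\lambda Y_\lambda
=\beta'(1-uu_\ell)F^n\beta^T+\beta F^{-n}(1-u_\ell u)\beta'^T,$$
and this has $v_\lambda\geq\ell-\lambda n>\lambda n$.
\end{proof}

\section{The proof}

If (b) or (c) holds, Proposition~\ref{necessary} shows that $N\nu$ or
$N\nu\oplus\xi_0$ is admissible. By \ref{legendre} and Lemma~\ref{level}, so is
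$\nu$. Clearly (d) implies (b). From now on assume (a). Write $S=\Spec R_0$ and
let $R$ be the perfect closure of $R_0$. We may assume $c>0$, since otherwise
all slopes are $0$. Put
$$d=2\cdot h!,\qquad \Lambda=\tfrac1d\Z\cap[0,c+1].$$

\medskip
Step 1: Matrices attached to the vertices.

For $P=(a,b)\in\mathcal B$ and $\lambda\in\Lambda$, let $S_{P,\lambda}$ be the
closed set where $w_s(\lambda)\geq b-\lambda a$. This means that $\nu_s$ lies
on or above the line of slope $\lambda$ through $P$. We claim that for suitable
$\rho$ and $n$ there are $G_P\in M_\rho(\D(R))$ and
$X_{P,\lambda},Y_{P,\lambda}\in M_\rho(\D_\lambda(R))$ such that
\begin{itemize}
\item[(1)] $G_P$, $X_{P,\lambda}$ and $Y_{P,\lambda}$ vanish at $s$ if $P$ lies
strictly below $\nu_s$;
\item[(2)] $X_{P,\lambda}$ and $Y_{P,\lambda}$ are invertible over
$\D_\lambda(\mathcal O(T_P^{pf}))$;
\item[(3)] $v_\lambda\big((G_P-X_{P,\lambda}D_\lambda Y_{P,\lambda})(s)\big)
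>\lambda n$ for $s\in S_{P,\lambda}$.
\end{itemize}
For the two end points take, with blocks of size $\rho/2$,
$$G_P=\Delta:=\diag(F^n,F^{-n}),\quad
X_{P,\lambda}=\diag(1,\tau_\lambda^{-n}),\quad
Y_{P,\lambda}=\diag(\tau_\lambda^n,1).$$
For each break point $P$, apply Proposition~\ref{key} to the affine open subset
$T_P$ of $Z_P\subset\Spec R$, using the same $\rho$ and $n$ for all $P$. Lift
$X_\lambda$, $Y_\lambda$ and $G-X_\lambda D_\lambda Y_\lambda$ coefficientwise
to matrices $X_{P,\lambda}$, $Y_{P,\lambda}$ and $E_{P,\lambda}$ over $\D(R)$,
without decreasing $v_\lambda$. The matrices
$X_{P,\lambda}D_\lambda Y_{P,\lambda}+E_{P,\lambda}$ all equal $G$ on $Z_P$. A
polygon that lies on or above two distinct lines through $P$ either passes
above $P$ or breaks at $P$. Hence any two of the closed sets
$Z_P\cup S_{P,\lambda}$ meet exactly in $Z_P$. By Lemma~\ref{glue}, there is a
matrix $G_P$ that agrees with
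$X_{P,\lambda}D_\lambda Y_{P,\lambda}+E_{P,\lambda}$ on $Z_P\cup S_{P,\lambda}$
for every $\lambda$. This proves the claim.

\medskip
Step 2: The isocrystal.

For $P,Q\in\mathcal B$ define $G_{PQ}$ as follows. Put $G_{PP}=G_P$. If
$P\neq Q$ lie on a line of slope $\lambda\in\Lambda$, put
$G_{PQ}=X_{P,\lambda}D_\lambda Y_{Q,\lambda}$. Otherwise put $G_{PQ}=0$. Let
$K$ be a large integer. The lower bounds imposed on $K$ below depend only on
the data of Step 1, and not on the point $s$. For $P=(a,b)$ put
$\mu_P=p^{Kb}F^{-Ka}$, so that $v_t(\mu_P)=K(b-ta)$. Define
$$\Psi=\sum_{P,Q\in\mathcal B}\mu_PG_{PQ}\mu_Q,\qquad \Theta=\Delta^{-1}\Psi.$$
If $P$ and $Q$ have abscissas $a$ and $a'$, the exponents of $F$ in the
corresponding term of $\Theta$ differ from $-K(a+a')$ by amounts independent of
$K$. So for large $K$ the matrix $\Theta$ has the form \eqref{shape}, with
$H=2Kh$ and $c'=2Kc$. Put $N=2\rho K$. The isocrystal $M(\Theta)$ has rank
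$Nh$.

\medskip
Step 3: The Newton polygon of $M(\Theta)$ at $s$ is $N\nu_s$.

Fix $s$ and $\lambda\in\Lambda$, and evaluate all matrices at $s$. Put
$w=w_s(\lambda)$. Let $\mathcal F$ be the set of points $(a,b)\in\mathcal B$
that lie on $\nu_s$ and satisfy $b-\lambda a=w$. Put
$$\mathcal X=\sum_{Q\in\mathcal F}\mu_QX_{Q,\lambda},\qquad
\mathcal Y=\sum_{Q\in\mathcal F}Y_{Q,\lambda}\mu_Q.$$
We claim that, for large $K$,
\begin{equation}\label{factor}
\Psi=\mathcal XD_\lambda\mathcal Y+E\qquad\text{with}\qquad
v_\lambda(E)>2Kw+\lambda n.
\end{equation}
By (1), the term $(P,Q)$ of $\Psi$ vanishes unless both $P$ and $Q$ lie on or
above $\nu_s$. Such a point either belongs to $\mathcal F$ or satisfies
$b-\lambda a\geq w+1/d$. So a term with $P$ or $Q$ outside $\mathcal F$ has
valuation at least $2Kw+K/d+v_\lambda(G_{PQ})$, which exceeds $2Kw+\lambda n$
for large $K$. The terms with $P\neq Q$ both in $\mathcal F$ are exactly the
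corresponding terms of $\mathcal XD_\lambda\mathcal Y$. For
$P=Q\in\mathcal F$ we have $s\in S_{P,\lambda}$, and (3) applies. This proves
\eqref{factor}.

Let $P$ be the leftmost point of $\mathcal F$. It is a vertex of $\nu_s$, so
$s\in T_P$, and $X_{P,\lambda}\in\Gamma_\lambda$ by (2). Write
$$\mathcal X=\mu_PX_{P,\lambda}(1+E'),\qquad
E'=\sum_{Q\in\mathcal F\setminus\{P\}}
X_{P,\lambda}^{-1}\mu_P^{-1}\mu_QX_{Q,\lambda}.$$
Then $v_\lambda(E')\geq0$. By (2), the exponents of $F$ in $X_{P,\lambda}^{-1}$
are bounded independently of $s$, while the exponent in $\mu_P^{-1}\mu_Q$ is at
most $-K$. So for large $K$ only negative powers of $F$ occur in $E'$.
Lemma~\ref{onesided} gives $\mu_P^{-1}\mathcal X\in\Gamma_\lambda$. In the same
way $\mathcal Y\mu_P^{-1}\in\Gamma_\lambda$. Since
$v_\lambda(D_\lambda^{-1})=-\lambda n$, it follows from \eqref{factor} that the
factor in parentheses in
$$\Psi=\mathcal XD_\lambda
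\big(1+D_\lambda^{-1}\mathcal X^{-1}E\mathcal Y^{-1}\big)\mathcal Y$$
lies in $\Gamma_\lambda$. As
$\delta_\lambda(D_\lambda)=\delta_\lambda(\Delta)=0$, we get
$\delta_\lambda(\Theta)=2\rho Kw=Nw_s(\lambda)$.

Let $\xi$ be the Newton polygon of $M(\Theta)$ at $s$. By
Proposition~\ref{det}, $w_\xi=Nw_s$ on $\Lambda$. On each interval
$[i/h!,(i+1)/h!]\subset[0,c+1]$ the function $w_s$ is linear, and the end
points and the midpoint belong to $\Lambda$. Since $w_\xi$ is concave,
$w_\xi=Nw_s$ on $[0,c+1]$. In particular $w_\xi(0)=0$, and $w_\xi$ has
derivative $-Nh$ on $[c,c+1]$. So all $Nh$ slopes of $\xi$ lie in $[0,c]$, and
$\xi=N\nu_s$.

For $\lambda=0$ we have $w=0$ and $D_0=1$, so \eqref{factor} gives
$v_0(\Theta(s))\geq0$ for all $s$. Hence the coefficients $C_i$ of $\Theta$
have entries in $W(R)$, and the basis of \ref{module} spans an $F$-crystal over
$R$. This proves (b).

\medskip
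Step 4: Proof of (d).

Replacing every slope $\lambda$ by $1-\lambda$ preserves admissibility and
corresponds to Serre duality. So we may assume that all slopes lie in $[0,1)$.
Then $c<h$, and $b-a\geq c-h+1$ for every $(a,b)\in\mathcal B$ other than
$(h,c)$. Hence $v_1(\Theta)\geq c'-H$ for large $K$. Together with
$v_0(\Theta)\geq0$, this gives $v(C_{H-j})\geq\max(c'-j,0)$. Put
$$e_j=p^{\max(c'-j,0)}F^je,\qquad
B_j=p^{-\max(c'-j,0)}\sigma^H(C_{H-j})\in M_\rho(W(R)).$$
In the basis $e_0,\dots,e_{H-1}$ of $M(\Theta)$ we have
\begin{equation}\label{display}
\begin{gathered}
Fe_j=pe_{j+1}\quad(j<c'),\qquad Fe_j=e_{j+1}\quad(c'\leq j<H-1),\\
Fe_{H-1}=-e_0-\sum_{0<j<H}B_je_j.
\end{gathered}
\end{equation}
Changing the $B_j$ modulo a high power of $p$ preserves \eqref{factor} for all
$s$ and $\lambda$, so it preserves the Newton polygons. We may therefore assume
that the $B_j$ have only finitely many nonzero Witt coordinates. Applying a
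power of $\sigma$ does not change the Newton polygons either. So we may assume
that the $B_j$ come from matrices over $W(R_0)$.

Now \eqref{display} defines a display over $R_0$ in the sense of Zink
\cite{Zink}, with normal decomposition $L\oplus T$, where $L$ is spanned by the
$e_j$ with $j<c'$ and $T$ by the others. Indeed, the structure matrix is
obtained by deleting the factors $p$, and it is an invertible block companion
matrix. This display is nilpotent at every geometric point, since the slope $1$
does not occur. Nilpotence means that a product of successive Frobenius twists
of a certain square matrix over $R_0$ is zero. The product of
$\operatorname{rank}L$ such twists vanishes at every point, so it has nilpotent
entries, and a high Frobenius twist of it is zero. Thus the display is
nilpotent over $R_0$.

By \cite[Section 3.1]{Zink}, a nilpotent display over $R_0$ gives a formal
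$p$-divisible group over $R_0$, whose covariant Dieudonn\'e module at each
geometric point is the fiber of the display. Its Serre dual is the required
$\mathcal G$.

\medskip
Step 5: Proof of (c).

Suppose first that all slopes lie in $[\theta,\theta+1)$ for a rational number
$\theta\geq0$. Multiply $\nu$ by the denominator of $\theta$ and subtract
$\theta$ from all slopes. The result is admissible, so Step 4 applies. Tensor
the resulting Dieudonn\'e crystal with a constant isoclinic $F$-crystal of
slope $\theta$. This gives an $F$-crystal over $S$ whose polygon function is a
multiple of $\nu$, with no constant summand.

In general, choose rational numbers $0=t_0<t_1<\dots<t_{2l}=c$ with
$t_{i+1}-t_i<\frac14$, such that every nongeneric $t\in[0,c]$ is a $t_i$ with
$i$ even. For $0<i<2l$, let $\eta_i$ be the function that equals $1$ at $t_i$,
vanishes outside $(t_{i-1},t_{i+1})$, and is linear on $[t_{i-1},t_i]$ and on
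$[t_i,t_{i+1}]$. For even $i$ with $0\leq i\leq2l$ put
$$g_{i,s}=\tfrac12w_s(t_{i-1})\eta_{i-1}+w_s(t_i)\eta_i
+\tfrac12w_s(t_{i+1})\eta_{i+1},$$
omitting the terms whose index is not in $(0,2l)$. The function $w_s$ is linear
between consecutive $t_i$, and outside $(0,c)$ it does not depend on $s$. So
$w_s-\sum_ig_{i,s}$ does not depend on $s$.

Each $g_{i,s}$ has compact support and is a rational linear combination of the
functions $\min(t_j-t,0)$ with $|j-i|\leq2$. Choose a sufficiently divisible
$N_0\geq1$, and then a polygon $\xi^i$ whose slopes are these $t_j$, with large
multiplicities. Then
$$N_0g_{i,s}+w_{\xi^i}=w_{\nu^i_s}$$
for a polygon function $\nu^i$ whose slopes lie in an interval of length less
than $1$.

We check that $\nu^i$ is admissible. It satisfies (S) because $\nu^i_s$ is a
monotone function of $\nu_s$. Let $t$ be irrational. Either $g_{i,s}(t)=0$ for
all $s$, or $g_{i,s}(t)=xw_s(t_j)+yw_s(t_{j'})$ with constants $x\geq0$ and
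$y>0$, where $j$ is even and $j'=j\pm1$. In the second case
$g_{i,s}(t)=(x+y)w_s(t')$, where $t'=(xt_j+yt_{j'})/(x+y)$ is generic. By both
parts of Lemma~\ref{level}, $\nu^i$ satisfies (P).

By the first paragraph of this step, there are $N_1\geq1$ and $F$-crystals
$\E^i$ over $S$ with polygon functions $N_1\nu^i$. The function $w$ of
$\bigoplus_i\E^i$ at $s$ is
$$N_0N_1w_s+N_1\Big(\sum_iw_{\xi^i}-N_0\big(w_s-\sum_ig_{i,s}\big)\Big).$$
The second summand does not depend on $s$. If the multiplicities in the $\xi^i$
are large, it equals $w_{\xi_0}$ for a Newton polygon $\xi_0$. This proves (c)
and completes the proof of Theorem~\ref{main}. \qed

\begin{proof}[Proof of Corollary~\ref{strata}]
Number the strata of an $F$-crystal so that higher polygons come first. The
condition on the unions then follows from (S). The stratum of a polygon $\xi$
is the intersection of the closed set where $\nu_s$ lies on or above $\xi$ with
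the $T_P$ for the break points $P$ of $\xi$. So it is affine.

Conversely, for $s\in S_i$ let $\nu_s$ have the slope $0$ with multiplicity
$i-1$ and the slope $1/(m+2-i)$ with multiplicity $m+2-i$. These polygons end
at $(m+1,1)$ and go down as $i$ increases, and $T_{(i-1,0)}=S_i$ for $i\geq2$.
So $\nu$ is admissible with slopes in $[0,1)$, and Theorem~\ref{main}(d)
applies.
\end{proof}

\begin{rem}
For odd $p$ and suitable $g$, some Newton stratum of the Siegel moduli space
$\mathcal A_g\otimes\overline{\mathbb F}_p$ has a boundary that is not locally
the zero set of one function on the closure of the stratum. To see this, take
$\mathcal G$ over the cone $S$ of the introduction, with Newton strata $U$ and
$Z$. The principally quasi-polarized group $\mathcal G\times\mathcal G^\vee$
has the same strata. Its fiber at the vertex comes from a principally polarized
abelian variety \cite[Theorem 1.6]{VW}. By the Serre--Tate theorem and
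algebraization, we get a morphism from $\Spec\widehat{\mathcal O}_{S,0}$ to the
closure of a Newton stratum of $\mathcal A_g$. The inverse image of the
boundary is that of $Z$, which is not the zero set of one function.
\end{rem}

\end{document}
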